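# The attractive Fermi gas in one and two dimensions: the full Thomas–Fermi range and the next-order energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ trapped fermions in dimension $d=1,2$ with an attractive interaction of range $N^{-\beta}$. Gamet derived Thomas–Fermi theory for $\beta<1/(d(d+1))$. We extend this to the optimal range $\beta<1/d$, under weaker assumptions and with strong convergence of the states. For smooth interactions we determine the next order throughout this range:
$$E_N=NE^{\rm TF}+(\Sigma+o(1))N^{1-d\beta}+\big(\tfrac12w(0)+o(1)\big)N^{d\beta}.$$
Here $\Sigma>0$ is a surface energy if $d=1$ and a gradient energy if $d=2$.

## 1. Setting and results

Let $d\in\{1,2\}$, $\hbar=N^{-1/d}$ and $w_R=R^{-d}w(\cdot/R)$. Let $E_N$ be the ground-state energy, on antisymmetric functions, of
$$H_N=T+\sum_{j=1}^NV(x_j)-W[w],\qquad T=-\hbar^2\sum_j\Delta_j,\qquad W[w]=\frac1N\sum_{j<k}w_R(x_j-x_k).$$
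Limits are taken along any sequence with
$$N\to\infty,\qquad R\to0,\qquad \varepsilon:=\hbar/R\to0.\tag{1}$$
For $R=N^{-\beta}$ this means exactly $0<\beta<1/d$.

Put $I=\frac12\int w$. Let $E^{\rm TF}$ be the infimum over probability densities of
$$\mathcal E^{\rm TF}(\rho)=\int\big(c\rho^{1+2/d}+V\rho-I\rho^2\big),\qquad c=\pi^2/3\ \ (d=1),\quad c=2\pi\ \ (d=2).$$

### Previous results

The best result I know for this model is due to Gamet [1, Theorems 1.8 and 1.17]. It states that $E_N=NE^{\rm TF}+o(N)$ for $\beta<1/2$ if $d=1$, and for $\beta<1/6$ if $d=2$. It assumes $0\le w\in W^{1,1}\cap W^{1,\infty}$, a locally Lipschitz trap of superlinear power growth, and $I<c$ if $d=2$. Gamet also shows that the Husimi functions converge weakly, along subsequences, to mixtures of Vlasov minimizers. For $d=1$ this last statement assumes that the level sets of $V$ are null. The upper bound in [1] covers all $\beta<1/d$.

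The values of $c$ printed in [1] are $\pi^2$ and $8\pi$. The Vlasov functional of [1] gives the values above, and we read [1] with this correction.

The case $\beta=0$ is treated in [2]. The range $\beta<1/d$ is known for interactions of positive type, at positive temperature [3]. Next-order expansions are known for $\beta=0$ on the torus, again for interactions of positive type; see for example [4]. I know of no previous rate or next-order term for the present model.

### The Thomas–Fermi minimizer

Throughout we assume the following, with $\kappa=1+d/2$.

**(A)** $V\ge0$ is continuous and tends to $+\infty$ at infinity. The function $w\geq0$ is even and
$$0<\|w\|_*:=\sum_{a\in\mathbb Z^d}\|w\|_{L^\kappa(a+[0,1]^d)}<\infty .$$
If $d=2$, then $I<2\pi$.

This is weaker than the assumptions of [1]. Indeed, only the even part of $w$ contributes to the energy, and $\|w\|_*\le C\|w\|_{W^{1,1}}$ by Sobolev's inequality on cubes.

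For $\mu\in\mathbb R$, minimize $\omega(x,r)=cr^{1+2/d}-Ir^2+(V(x)-\mu)r$ over $r\ge0$.

If $d=2$, the minimizer is $(\mu-V)_+/(2(c-I))$, and we set $\alpha=0$. If $d=1$, set
$$\rho_c=\frac I{2c},\qquad \alpha=\frac{I^2}{4c},\qquad f(r)=cr(r-\rho_c)^2,\qquad u=\mu+\alpha-V.$$
Then $\omega=f(r)-ur$. The minimizer is $0$ where $u<0$, and either $0$ or $\rho_c$ where $u=0$. Where $u>0$ it is $\rho_c+B(u)$, with $B(u)\geq0$ the solution of $IB+3cB^2=u$.

There is exactly one $\mu$ for which a pointwise minimizer $\rho_0$ has mass one. Indeed, the mass increases from $0$ to $\infty$ with $\mu$, strictly once it is positive. Its only jumps have size $\rho_c|\{u=0\}|$, and they are filled by taking $\rho_0=\rho_c$ on part of $\{u=0\}$.

Fix this $\mu$. For every probability density $\rho\in L^{1+2/d}$,
$$\mathcal E^{\rm TF}(\rho)=E^{\rm TF}+\int D(x,\rho(x))\,dx,\qquad D(x,r):=\omega(x,r)-\omega(x,\rho_0(x))\ge0.\tag{2}$$
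Hence $\rho_0$ is the unique minimizer under the condition

**(N)** $d=2$, or $|\{V=\mu+\alpha\}|=0$.

In particular, the minimizer is unique under the level-set assumption of [1], even for a double well.

### New results

Fix a real, even, $L^2$-normalized $g\in H^1(\mathbb R^d)$. Put $g_\ell=\ell^{-d/2}g(\cdot/\ell)$ and $g_{x,p}(y)=g_\ell(y-x)e^{ip\cdot y/\hbar}$. With $a(\cdot)$ the annihilation operator, the Husimi functions of $\Psi$ are
$$m^{(k)}_\Psi(z_1,\dots,z_k)=\|a(g_{z_1})\cdots a(g_{z_k})\Psi\|^2\in[0,1].$$
Let $\mathcal F=\{(x,p):|p|\le p_d\,\rho_0(x)^{1/d}\}$, where $p_1=\pi$ and $p_2=\sqrt{4\pi}$.

**Theorem 1.** *Assume (A). In the limit (1), $E_N/N\to E^{\rm TF}$.*

*Assume also (N), and let $\hbar\ll\ell\ll1$. If the $\Psi_N$ are normalized and $\langle\Psi_N,H_N\Psi_N\rangle=E_N+o(N)$, then $m^{(k)}_{\Psi_N}\to\mathbf 1_{\mathcal F}^{\otimes k}$ in $L^1(\mathbb R^{2dk})$ for every $k$.*

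For the next order we need more regularity. Write $\hat w(k)=\int w(x)e^{-ik\cdot x}dx$.

**(B)**
- $V$ is locally Lipschitz, with $V\ge C^{-1}|x|^s-C$ and $|\nabla V|\le C(1+|x|)^m$ for some $s,m>0$.
- $\int|z|^2w(z)\,dz<\infty$ and $|\hat w(k)|\le C(1+|k|)^{-2d-4}$.
- If $d=1$, then (N) holds, and $\{u>0\}$ agrees up to a null set with a union $\Omega$ of $n_\Omega<\infty$ open intervals with disjoint closures.

Define
$$G_R(\rho)=\frac14\iint w_R(x-y)(\rho(x)-\rho(y))^2\,dx\,dy .$$
A *profile* is a measurable $Q:\mathbb R\to[0,\rho_c]$ equal to $0$ near $-\infty$ and to $\rho_c$ near $+\infty$. Set
$$\Sigma=2n_\Omega\,\sigma,\qquad\sigma=\inf_{Q\text{ profile}}\Big\{\int f(Q)+G_1(Q)\Big\}\qquad(d=1),$$
$$\Sigma=\frac14\iint w(z)\,|z\cdot\nabla\rho_0(x)|^2\,dz\,dx\qquad(d=2).$$

**Theorem 2.** *Assume (A) and (B). Then $0<\Sigma<\infty$, and in the limit (1),*
$$\frac{E_N}N=E^{\rm TF}+(\Sigma+o(1))R^d+\frac{w(0)}2\,\varepsilon^d+O(\varepsilon^{d+1/2}).$$

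For $R=N^{-\beta}$ this gives the formula in the abstract. The two corrections have the same order at $\beta=1/(2d)$.

**Corollary 3 (optimality of the range).** *Assume (A), (B) and $w(0)>0$. For every sufficiently small fixed $\varepsilon>0$ and $R=\hbar/\varepsilon$, we have $\liminf E_N/N>E^{\rm TF}$. So the Thomas–Fermi formula fails at $\beta=1/d$ for the interaction $\varepsilon^dw(\varepsilon\,\cdot)$.*

*Proof.* Otherwise a diagonal choice gives a sequence satisfying (1) with $E_N/N\le E^{\rm TF}+\varepsilon^{d+1}$. This contradicts Theorem 2. ∎

### Methods

Theorem 1 adapts the cell method of Lebowitz–Penrose and Lieb [5]. That method is too coarse for Theorem 2, which rests on two further estimates.

Proposition 5 bounds the many-body energy from below by the Hartree energy with error $O(\varepsilon^{d+1})$ per particle, whatever the sign of $\hat w$. It applies the IMS localization formula to collective density variables. Reducing correlations by conditioning on a measurement is an idea familiar from de Finetti theorems [6].

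Lemma 7 is a Weyl law whose remainder is controlled by the $H^1$ seminorm of the mean field. It combines a heat-trace bound, the Laptev–Weidl inequality [7] and a Tauberian argument, in the spirit of Frank–Larson [8].

The constant $\sigma$ is a nonlocal surface tension of the type studied by Alberti–Bellettini [9].

## 2. Preliminaries

Constants $C$ do not depend on $N$ or $R$, and $\|\cdot\|$ is the $L^2$ norm. We write $t_-=\max(-t,0)$. With $A=\mu+\alpha+2$, put
$$V_0=\min(V,A)\ \le\ V_1=\min\big(V,\tfrac12(V+A)\big)\ \le\ V.$$
Replacing $V$ by $V_0$ or $V_1$ leaves $\mu$, $\rho_0$ and $E^{\rm TF}$ unchanged, and (2) still holds.

For a one-body operator $0\le\gamma\le1$ of finite trace and energy, let $\rho_\gamma(x)=N^{-1}\gamma(x,x)$ and
$$\mathcal H_V(\gamma)=N^{-1}\operatorname{Tr}(-\hbar^2\Delta+V)\gamma-\tfrac12\langle\rho_\gamma,w_R*\rho_\gamma\rangle .$$
The Slater determinant of a rank-$N$ projection $P$ gives
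$$\frac{E_N}N\le\mathcal H_V(P)+\frac{\varepsilon^d}2\,\mathrm{Ex}(P),\qquad \mathrm{Ex}(P)=\frac1N\iint w\Big(\frac{x-y}R\Big)|P(x,y)|^2.\tag{3}$$

For $m=\langle g_{x,p},\gamma g_{x,p}\rangle$ we have the standard identities
$$\int\frac{m\,dp}{(2\pi)^d}=\rho_\gamma*g_\ell^2,\qquad\iint\frac{|p|^2m}{(2\pi)^d}=\frac{\operatorname{Tr}(-\hbar^2\Delta\gamma)}N+\frac{\hbar^2}{\ell^2}\|\nabla g\|^2.\tag{4}$$
By the bathtub principle, $0\le m\le1$ and $(2\pi)^{-d}\int m\,dp=r$ imply $(2\pi)^{-d}\int|p|^2m\,dp\ge cr^{1+2/d}$. Equality holds only for the indicator of a centered ball.

For $\rho\in L^2$ we have $G_R(\rho)=I\|\rho\|^2-\frac12\langle\rho,w_R*\rho\rangle$. Under (B), the identity $2I-\hat w(k)=\int w(z)(1-\cos k\cdot z)\,dz$ gives
$$2I-\hat w(k)\asymp\min(1,|k|^2),\qquad(|k|^2+|k|^4)|\hat w(k)|\le C(2I-\hat w(k)).\tag{5}$$

## 3. Proof of Theorem 1

**Upper bound.** Replacing $w$ by $\min(w,M)$ raises the energy and makes $\mathrm{Ex}(P)\le M$. Let $\rho$ be a probability density that is constant on each of finitely many disjoint cubes and zero elsewhere. Fill each cube $\Lambda$ with its lowest $N\int_\Lambda\rho+O(1)$ Dirichlet modes, using $N$ modes in total.

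By Weyl's law the kinetic energy per particle tends to $c\int\rho^{1+2/d}$. Moreover $\rho_P\to\rho$ in $L^2$. To see this, note that on the unit cube the squared modes minus one are $\prod_i(1-\cos2\pi k_ix_i)-1$. These functions are uniformly bounded, and two of them are orthogonal unless $k_i=k_i'$ for some $i$.

Use (3), then let $M\to\infty$ and $\rho\to\rho_0$. This gives $\limsup E_N/N\le E^{\rm TF}$.

**Neumann bracketing.** Tile $\mathbb R^d$ by cubes $\Lambda_a$ of side $l$. For a configuration with $n_a$ particles in $\Lambda_a$, define the probability density $r=\sum_a n_a(Nl^d)^{-1}\mathbf 1_{\Lambda_a}$.

By Weyl's law, the first $n$ Neumann eigenvalues of the unit cube sum to at least $(1-\eta)cn^{1+2/d}-C_\eta n$, for any $\eta>0$. On each product of cubes the wave function is antisymmetric in the variables that share a cube. Hence, as quadratic forms,
$$T/N\ge(1-\eta)c\int r^{1+2/d}-C_\eta\hbar^2/l^2.\tag{6}$$

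**Lemma 4.** *If $v\ge0$ and $\varepsilon\le1$, then $W[v]\le C\|v\|_*(T+N)$.*

*Proof.* Assume $\|v\|_*=1$. Let $n=\lfloor N/2\rfloor$ and $U=N^{-1}\sum_{i\le n}v_R(\cdot-x_i)$. We use the Lieb–Thirring inequality $\operatorname{Tr}(-\hbar^2\Delta-U)_-\le C\hbar^{-d}\int U^\kappa$ from [10] in the last $N-n$ variables. By symmetry,
$$\langle W[v]\rangle\le2\Big\langle\sum_{j>n}U(x_j)\Big\rangle\le2\langle T\rangle+CN\Big\langle\int U^\kappa\Big\rangle .$$
Take $l=R$ and $v_a=\|v\|_{L^\kappa(a+[-1,1]^d)}$, so that $\sum v_a\le2^d$. Then
$$\|U\|_{L^\kappa(\Lambda_a)}\le N^{-1}R^{-d+d/\kappa}\sum_bv_{a-b}n_b.$$
Young's inequality on $\mathbb Z^d$ gives $\int U^\kappa\le C\int r^\kappa\le C(1+\int r^{1+2/d})$. Now use (6). ∎

**Lower bound.** Choose an even $0\le w'\in C_c$ with $\|w-w'\|_*\le\eta$. Take $l=\sqrt{\hbar R}$, so that $\hbar/l=l/R=\sqrt\varepsilon$. Let $\bar w(z)$ be the supremum of $w'$ on the ball of radius $2\sqrt{d\varepsilon}$ about $z$. For large $N$,
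$$W[w']/N\le\tfrac12\langle r,\bar w_R*r\rangle\le\tfrac12\|\bar w\|_{L^1}\|r\|^2\le(I+\eta)\|r\|^2 .$$

Let $\varphi\in C_c^\infty$ be real and let $|s|,|t|$ be small. Apply Lemma 4 to $|w-w'|$, then use (6) and the uniform continuity of $V_0+t\varphi$. This gives
$$\frac1N\Big(H_N+sT+t\sum_j\varphi(x_j)\Big)\ge\mu+\Phi_\eta(s,t)-C\eta-o(1),\tag{7}$$
where
$$\Phi_\eta(s,t)=\int\min_{r\ge0}\Big\{(1+s-C\eta)cr^{1+2/d}-(I+\eta)r^2+(V_0-\mu+t\varphi)r\Big\}dx .$$
For small $\eta,|s|,|t|$, the minimizers are uniformly bounded and vanish outside a fixed compact set. So $\Phi_\eta\to\Phi_0$ as $\eta\to0$. Since $\mu+\Phi_0(0,0)=E^{\rm TF}$, the energy converges.

**States.** Under (N), the minimizer in $\Phi_0(0,0)$ is unique for almost every $x$. By dominated convergence,
$$\partial_s\Phi_0(0,0)=c\int\rho_0^{1+2/d},\qquad\partial_t\Phi_0(0,0)=\int\varphi\rho_0 .$$
Evaluate (7) in $\Psi_N$. Let $N\to\infty$, then $\eta\to0$, and then let $s$ or $t$ tend to $0$ from both sides. We find that $\langle T\rangle/N\to c\int\rho_0^{1+2/d}$, and that the normalized density tends to $\rho_0$ in distributions.

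By (4), every weak-$*$ limit $m$ of $m^{(1)}_{\Psi_N}$ in $L^\infty$ has spatial density $\rho_0$ and kinetic energy at most $c\int\rho_0^{1+2/d}$. The bathtub principle forces $m=\mathbf 1_{\mathcal F}$. Since $\int m^{(1)}=(2\pi)^d=|\mathcal F|$, we get $\int_{\mathcal F^c}m^{(1)}\to0$.

Finally, $\int m^{(k)}dz_k=(2\pi)^d\frac{N-k+1}Nm^{(k-1)}$. Hence the mass of $m^{(k)}$ outside $\mathcal F^k$ tends to $0$, and its total mass tends to $|\mathcal F|^k$. As $0\le m^{(k)}\le1$, this is $L^1$ convergence. ∎

## 4. Reduction to Hartree theory

From now on we assume (B).

**Proposition 5.** *For $R\le1$ and small $\varepsilon$,*
$$\frac{E_N}N\ge\inf_{0\le\gamma\le1,\ \operatorname{Tr}\gamma=N}\mathcal H_{V_1}(\gamma)+\frac{w(0)}2\varepsilon^d-C\varepsilon^{d+1}.$$

*Proof.* **Step 1: the error is a sum of variances.** Choose a real $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{a\in\mathbb Z^d}\chi(\cdot-a)^2=1$. Let $e_k$, $k\in\{1,2,\dots\}^d$, be the orthonormal sine basis of $L^2((-1,1)^d)$. Put $e_{a,k}=(\chi e_k)(\cdot-a)$.

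For $F\in C_c^\infty$, expand each $\chi(\cdot-a)F$ in the translated sine basis. This gives $F=\sum\langle e_{a,k},F\rangle e_{a,k}$ with uniform convergence, and
$$\sum_{a,k}|k|^{2d+4}|\langle e_{a,k},F\rangle|^2\le C\|F\|_{H^{d+2}}^2 .$$
By the decay of $\hat w$ and duality, every finite signed measure $\nu$ satisfies
$$\Big|\iint w(x-y)\,d\nu\,d\nu\Big|\le C\|\nu\|_{H^{-d-2}}^2\le C\sum_{a,k}|k|^{-2d-4}\Big(\int e_{a,k}\,d\nu\Big)^2.\tag{8}$$

Let $\mathsf n=\sum_j\delta_{x_j/R}$ and $X_{a,k}=\int e_{a,k}\,d\mathsf n$. Then
$$W[w]=\frac{\varepsilon^d}2\Big(\iint w(x-y)\,d\mathsf n\,d\mathsf n-Nw(0)\Big).$$
Let $\Phi$ be a normalized antisymmetric state with one-body density matrix $\gamma_\Phi$. Apply (8) to $\nu=\mathsf n-\langle\mathsf n\rangle_\Phi$ and take expectations:
$$\langle H_N\rangle_\Phi\ge N\mathcal H_V(\gamma_\Phi)+\frac N2w(0)\varepsilon^d-C\varepsilon^d\sum_{a,k}|k|^{-2d-4}\operatorname{Var}_\Phi X_{a,k}.\tag{9}$$

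**Step 2: localization in the variables $X_{a,k}$.** Fix a real $\theta\in C_c^\infty(-1,1)$ with $\|\theta\|=1$, and a finite set $\mathcal J$ of indices $(a,k)$. For $y\in\mathbb R^{\mathcal J}$ put
$$\Theta_y=\prod_{(a,k)\in\mathcal J}\delta_k^{-1/2}\,\theta\Big(\frac{X_{a,k}-y_{a,k}}{\delta_k}\Big),\qquad\delta_k^2=\varepsilon^{1-d}|k|^{d+3}.$$
This is a symmetric function of $x_1,\dots,x_N$, and $\int\Theta_y^2\,dy=1$. Since $\int\theta\theta'=0$ and $\sum_a|\nabla e_{a,k}|^2\le C|k|^2$,
$$\hbar^2\int|\nabla\Theta_y|^2dy=\hbar^2\|\theta'\|^2\sum_{\mathcal J}\frac{|\nabla X_{a,k}|^2}{\delta_k^2}\le CN\varepsilon^2\sum_k\frac{|k|^2}{\delta_k^2}\le CN\varepsilon^{d+1}.$$

Given a normalized antisymmetric $\Psi$ of finite energy, set $p(y)=\|\Theta_y\Psi\|^2$ and $\Phi_y=\Theta_y\Psi/\sqrt{p(y)}$. Then $p$ is a probability density and $\Phi_y$ is antisymmetric. The IMS formula gives
$$\langle H_N\rangle_\Psi\ge\int\langle H_N\rangle_{\Phi_y}\,p(y)\,dy-CN\varepsilon^{d+1}.\tag{10}$$

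**Step 3: the variances after localization.** Let $n_a$ count the particles in $R(a+(-1,1)^d)$, and let $(a,k)\in\mathcal J$. In the state $\Phi_y$, the variable $X=X_{a,k}$ lies in an interval of length $2\delta_k$. It also vanishes when $n_a=0$. With $X'$ an independent copy,
$$\operatorname{Var}_{\Phi_y}X=\tfrac12\mathbb E(X-X')^2\le4\delta_k^2\min\big(1,\langle n_a\rangle_{\Phi_y}\big).$$

Fix $L\ge1$ with $V-V_1\ge1$ on $\{|x|>L\}$. At most $CR^{-d}=CN\varepsilon^d$ of the cubes meet $\{|x|\le L\}$. So the indices in $\mathcal J$ contribute to the error in (9) at most
$$C\varepsilon\sum_a\min\big(1,\langle n_a\rangle_{\Phi_y}\big)\le CN\varepsilon^{d+1}+CN\varepsilon\int_{|x|>L}\rho_{\gamma_{\Phi_y}}.$$
For small $\varepsilon$, the last term is absorbed by replacing $V$ with $V_1$.

After averaging in $y$, the remaining indices contribute at most
$$C\varepsilon^d\sum_{(a,k)\notin\mathcal J}|k|^{-2d-4}\langle X_{a,k}^2\rangle_\Psi.$$
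This is the tail of a convergent series, because $\sum_aX_{a,k}^2\le CN^2$. No constant depends on $\mathcal J$. Insert (9) into (10) and let $\mathcal J$ exhaust all indices. ∎

## 5. Proof of Theorem 2 for $d=1$

Fix $r_0>0$ so that the intervals $(z-3r_0,z+3r_0)$, $z\in\partial\Omega$, are disjoint.

### The surface tension

A step profile has finite energy, so $\sigma<\infty$. To see that $\sigma>0$, note that $w$ is continuous, so $w\ge c_0>0$ on some interval $[z_0-a,z_0+a]$. Every profile $Q$ has mean $\rho_c/2$ on some interval $J$ of length $a$. Restricting $G_1$ to $J\times(J+z_0)$ gives
$$\int f(Q)+G_1(Q)\ge\int_J\Big(f(Q)+\frac{c_0a}4\big(Q-\tfrac12\rho_c\big)^2\Big).$$
The integrand is bounded below by a positive constant.

**Lemma 6.** *Let $D_0$ be the function in (2) for the trap $V_0$. Uniformly over probability densities $\rho\in L^3$,*
$$\int D_0(x,\rho)\,dx+G_R(\rho)\ge(\Sigma-o(1))R .$$

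*Proof.* It suffices to treat sequences along which the left side is $O(R)$. Let $q=\min(\rho,\rho_c)$ and $u_0=\mu+\alpha-V_0$. Then $G_R(q)\le G_R(\rho)$, and almost everywhere
$$D_0(x,\rho)\ge f(q)+|u_0|\,|q-\rho_c\mathbf 1_\Omega| .$$
Where $u_0<0$, this holds because $D_0=f(\rho)+|u_0|\rho$. Where $u_0>0$, it follows from $D_0\geq0$ and $\min_r(f(r)-u_0r)\le-u_0\rho_c$. By (N) we conclude that $q\to\rho_c\mathbf 1_\Omega$ in $L^1_{\rm loc}$.

Let $z$ be a left endpoint of $\Omega$; right endpoints are symmetric. Put $L=r_0/R$, $Q(t)=q(z+Rt)$ and $Q_0=\rho_c\mathbf 1_{t>0}$. Then $\int_{-3L}^{3L}|Q-Q_0|=o(L)$.

For $s\in(L,2L)$, the function $Q_s$ equal to $Q$ on $(-s,s)$ and to $Q_0$ elsewhere is a profile. For $|t|<s<|t'|$ we use
$$(Q(t)-Q_0(t'))^2\le2\rho_c|Q(t)-Q_0(t)|+2(Q_0(t)-Q_0(t'))^2.$$
With $\zeta(t)=\int_{|y|>t}w(y)\,dy$, this gives
$$\begin{aligned}\sigma\le{}&\int_{-3L}^{3L}f(Q)+\frac14\iint_{(-3L,3L)^2}w(t-t')(Q(t)-Q(t'))^2\\&+C\int_{-s}^s|Q-Q_0|(t)\,\zeta(s-|t|)\,dt+C\int_{|y|>L}|y|w(y)\,dy .\end{aligned}$$
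The last term tends to $0$. Since $\zeta\in L^1(0,\infty)$, the average of the third term over $s\in(L,2L)$ tends to $0$ as well. Rescale and sum over the $2n_\Omega$ endpoints. ∎

### Lower bound

Let $0\le\gamma\le1$ have trace $N$. Use (4) with $g=2^{-1/2}e^{-|x|/2}$ and $\ell=\eta R$, where $\eta=\varepsilon^{1/4}$. For $\bar\rho=\rho_\gamma*g_\ell^2$, the bathtub principle and the Lipschitz continuity of $V_0$ give
$$N^{-1}\operatorname{Tr}(-\hbar^2\Delta+V_1)\gamma\ge\int(c\bar\rho^3+V_0\bar\rho)-C\varepsilon^2/\eta^2-C\eta R .$$
Moreover $\hat\rho_\gamma(k)=(1+\eta^2R^2k^2)\,\hat{\bar\rho}(k)$. So by (5),
$$\tfrac12\langle\rho_\gamma,w_R*\rho_\gamma\rangle\le\tfrac12\langle\bar\rho,w_R*\bar\rho\rangle+C\eta^2G_R(\bar\rho)=I\|\bar\rho\|^2-(1-C\eta^2)G_R(\bar\rho).$$
By (2) and Lemma 6,
$$\mathcal H_{V_1}(\gamma)\ge E^{\rm TF}+(\Sigma-o(1))R-C\varepsilon^{3/2}.$$
Proposition 5 now gives the lower bound.

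### Upper bound

Fix a profile $Q$. Mollifying $\sqrt Q$ changes its energy arbitrarily little. After a translation we may therefore assume that $\sqrt Q$ is smooth and $Q=\rho_c$ on $[0,\infty)$. Put
$$q(x)=Q\big(-\operatorname{dist}(x,\Omega)/R\big),\qquad b=B(u_+),\qquad\rho=\lambda(q+b),$$
where $\lambda=1+O(R)$ makes $\int\rho=1$. The function $b$ is Lipschitz and vanishes outside $\Omega$. Hence $\|(\sqrt\rho)'\|^2=O(1/R)$.

On $\Omega$ we have $\rho=\lambda\rho_0$, and $\rho_0(x)$ is an interior minimizer of $\omega(x,\cdot)$. So $D(x,\rho)=O(R^2)$ there. In the transition layers outside $\Omega$ we have $u=O(R)$. Therefore
$$\int D(x,\rho)\,dx=2n_\Omega R\int f(Q)+O(R^2).$$

Pairs with $|x-y|>r_0$ contribute $O(R^2)$ to $G_R(q)$. Every other contributing pair lies within $2r_0$ of a single endpoint $z$, where $q=Q(\pm(\cdot-z)/R)$. Also $G_R(b)=O(R^2)$, and $G_R^{1/2}$ is a seminorm. It follows that
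$$G_R(\rho)\le2n_\Omega R\,G_1(Q)+o(R).$$

We use the Slater determinant with prescribed density from [11]. Let $F(x)=\int_{-\infty}^x\rho$, and let $P$ project onto the orthonormal functions
$$\sqrt\rho\,\exp\big(2\pi i(j-\tfrac{N+1}2)F\big),\qquad 1\le j\le N.$$
Then $\rho_P=\rho$, and the kinetic energy per particle is at most $c\int\rho^3+\hbar^2\|(\sqrt\rho)'\|^2$. Since $\hbar^2/R=\varepsilon^2R$,
$$\mathcal H_V(P)\le E^{\rm TF}+2n_\Omega R\Big(\int f(Q)+G_1(Q)\Big)+o(R).$$

The exchange term is an average against the probability density
$$\frac{|P(x,y)|^2}N=\rho(x)\rho(y)\frac{\sin^2(\pi Nt)}{N\sin^2(\pi t)},\qquad t=F(x)-F(y).$$
Under this law $x$ has density $\rho$, and $t$ modulo $1$ has the Fejér density. Thus $\operatorname{dist}(t,\mathbb Z)\le R\sqrt\varepsilon$ except with probability at most $C/(NR\sqrt\varepsilon)=C\sqrt\varepsilon$. Also $[x-R,x+R]\subset\Omega$ except with probability $O(R)$.

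Since $\rho\ge\rho_c/2$ on $\Omega$, these two events together force $|x-y|\le CR\sqrt\varepsilon$. As $w$ is bounded and Lipschitz,
$$|\mathrm{Ex}(P)-w(0)|\le C\sqrt\varepsilon+O(R),$$
with $C$ independent of $Q$. Use (3) and optimize over $Q$. ∎

## 6. Proof of Theorem 2 for $d=2$

### Two spectral lemmas

**Lemma 7.** *Let $\varphi$ be real and continuous, with $|\varphi|\le M$ and $\nabla\varphi\in L^2$. Put $U=V-\varphi$ and $\delta=\hbar^2(1+\|\nabla\varphi\|^2)$. Then*
$$\Big|\hbar^2\operatorname{Tr}(-\hbar^2\Delta+U)_--\frac1{8\pi}\int U_-^2\Big|\le C_{V,M}\,\delta^{4/7}.$$

*Proof.* Let $\mathsf m$ be $\hbar^2$ times the eigenvalue counting measure of $-\hbar^2\Delta+U$. Let $\mathsf m_0=(4\pi)^{-1}|\{U<\lambda\}|\,d\lambda$. The two terms in the lemma are $\int\lambda_-\,d\mathsf m$ and $\int\lambda_-\,d\mathsf m_0$.

**Step 1: the heat trace.** Let $\xi$ be the Brownian bridge of $\Delta$ from $0$ to $0$ in time one, and put $v_s=U(x+\hbar\xi_s)$. By the Feynman–Kac formula and translation invariance,
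$$\int e^{-\lambda}d\mathsf m=\frac1{4\pi}\int\mathbb E\,e^{-\int_0^1v_s ds}\,dx,\qquad\int e^{-\lambda}d\mathsf m_0=\frac1{4\pi}\int\mathbb E\int_0^1e^{-v_s}ds\,dx .$$
By convexity and the inequality $(e^{-a}-e^{-b})(b-a)\le\frac12(e^{-a}+e^{-b})(b-a)^2$,
$$0\le\int_0^1e^{-v_s}ds-e^{-\int_0^1v_sds}\le\iint e^{-v_s}(v_r-v_s)\,dr\,ds\le\frac12\iint e^{-v_s}(v_r-v_s)^2\,dr\,ds .$$
By (B),
$$\int e^{-U(x)}|U(x+z)-U(x)|^2dx\le C|z|^2\big((1+|z|)^{2m}+\|\nabla\varphi\|^2\big).$$
Taking $z=\hbar(\xi_r-\xi_s)$ we obtain
$$0\le\int e^{-\lambda}\,d(\mathsf m_0-\mathsf m)\le C\delta.\tag{11}$$
Since $\lambda_-\le e^{-\lambda}$ and $\int e^{-U}\le C$, both terms in the lemma are bounded. So we may assume $\delta\le1$.

**Step 2: Riesz means of order $3/2$.** The Laptev–Weidl inequality [7] states that
$$\hbar^2\operatorname{Tr}(-\hbar^2\Delta+U-t)_-^{3/2}\le\frac1{10\pi}\int(U-t)_-^{5/2}.$$
Equivalently, $S(t):=\int(t-\lambda)_+^{3/2}\,d(\mathsf m_0-\mathsf m)(\lambda)\ge0$ for all $t$. Hence, by (11),
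$$\int_{-\infty}^1|S|\le e\int S(t)e^{-t}dt=e\,\Gamma(5/2)\int e^{-\lambda}\,d(\mathsf m_0-\mathsf m)\le C\delta .$$

**Step 3: the Tauberian step.** Let $0<\tau\le1$. By scaling, choose smooth functions $\phi_1\le\lambda_-\le\phi_2$ that equal $\lambda_-$ for $|\lambda|\ge\tau$ and satisfy $|\phi_i-\lambda_-|\le C\tau$ and $|\phi_i'''|\le C\tau^{-2}$.

Taylor's formula and the identity $\int_\lambda^s(t-\lambda)^{3/2}(s-t)^{-1/2}dt=\frac{3\pi}8(s-\lambda)^2$ give
$$\phi_i(\lambda)=\int(t-\lambda)_+^{3/2}\,b_i(t)\,dt,\qquad b_i(t)=-\frac4{3\pi}\int_t^\infty\frac{\phi_i'''(s)}{\sqrt{s-t}}\,ds .$$
Here $|b_i|\le C\tau^{-3/2}$, and $b_i=0$ on $(1,\infty)$. So
$$\Big|\int\phi_i\,d(\mathsf m_0-\mathsf m)\Big|=\Big|\int b_iS\Big|\le C\delta\tau^{-3/2}.$$
The density of $\mathsf m_0$ is bounded on $[-1,1]$, so $\int(\phi_2-\phi_1)\,d\mathsf m_0\le C\tau^2$. Both measures are positive, and therefore
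$$\Big|\int\lambda_-\,d(\mathsf m-\mathsf m_0)\Big|\le C(\tau^2+\delta\tau^{-3/2}).$$
Take $\tau=\delta^{2/7}$. ∎

**Lemma 8.** *Let $U\ge0$ be continuous and confining, and let $E>0$. Let $\varrho$ be $\hbar^2$ times the density of $\mathbf 1(-\hbar^2\Delta+U\le E)$. Then $\varrho\le eE/(4\pi)$. Moreover, for each $t>0$ there is $C_t$, independent of $U$, such that*
$$\int_\Lambda\varrho\le(1+t)\frac{E|\Lambda|}{4\pi}$$
*for every square $\Lambda$ of side at least $C_t\hbar/\sqrt E$.*

*Proof.* By scaling, take $\hbar=E=1$, and write $H=-\Delta+U$. The first claim follows from $\mathbf 1(H\le1)\le e^{1-H}$ and $e^{-H}(x,x)\le1/(4\pi)$.

Let $\Lambda$ have side $l\ge1$, and let $0<\tau<1$. Let $\Lambda'$ and $\Lambda''$ be the concentric squares of sides $(1+\tau)l$ and $4l$. Take a cutoff $0\le\chi\le1$ in $C_c^\infty(\Lambda')$ with $\chi=1$ on $\Lambda$ and $|\nabla\chi|+|\Delta\chi|\le C_\tau/l$.

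Let $H'$ be the Dirichlet realization of $H$ on $\Lambda'$, and put $\Pi'=\mathbf 1(H'\le1+\tau)$. Since $U\ge0$, counting lattice points gives $\operatorname{rank}\Pi'\le(1+\tau)^3l^2/(4\pi)$.

Let $u_j$ be the orthonormal eigenfunctions of $H$ with eigenvalues $\lambda_j\le1$. Then
$$\|(1-\Pi')\chi u_j\|\le\tau^{-1}\|(H'-\lambda_j)\chi u_j\|=\tau^{-1}\|2\nabla\chi\cdot\nabla u_j+u_j\Delta\chi\|\le\frac{C_\tau}l\|u_j\|_{L^2(\Lambda'')}.$$
The last step is Caccioppoli's inequality, whose constant is universal because $U\ge0$. Summing over $j$ and using the first claim,
$$\int_\Lambda\varrho\le\sum_j\|\chi u_j\|^2\le\operatorname{rank}\Pi'+\frac{C_\tau}{l^2}\int_{\Lambda''}\varrho\le\frac{(1+\tau)^3l^2}{4\pi}+C_\tau .$$
Choose $\tau$ small and then $l$ large. ∎

### Expansion around $\rho_0$

The density $\rho_0$ is Lipschitz with compact support, so $0<\Sigma<\infty$. Put
$$U_0=V-\mu-2I\rho_0,\qquad h=-\hbar^2\Delta+U_0,\qquad\psi=2I\rho_0-w_R*\rho_0 .$$
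Then $(U_0)_-=4\pi\rho_0$ and $E^{\rm TF}=\mu-(2\pi-I)\|\rho_0\|^2$. By (5) and dominated convergence,
$$G_R(\rho_0)=(\Sigma+o(1))R^2,\qquad\|\psi\|^2=o(R^2),\qquad\|\psi\|_\infty+\|\nabla\psi\|\le C .$$
Young's inequality gives $\hbar^{8/7}=(R\varepsilon)^{8/7}\le R^2\varepsilon^{1/8}+\varepsilon^{5/2}$. Hence
$$\mathcal R:=\|\psi\|^2+\hbar^{8/7}+\varepsilon^{8/3}=o(R^2)+O(\varepsilon^{5/2}).\tag{12}$$

For $0\le\gamma\le1$, write $\nu=\rho_\gamma-\rho_0$ and $Y(\gamma)=N^{-1}\operatorname{Tr}h\gamma+2\pi\|\rho_0\|^2$. Expanding the quadratic term gives
$$\mathcal H_V(\gamma)+\mu\Big(1-\int\rho_\gamma\Big)=E^{\rm TF}+G_R(\rho_0)+Y(\gamma)+\langle\psi,\nu\rangle-\tfrac12\langle\nu,w_R*\nu\rangle.\tag{13}$$

Let $\varphi\in H^1$ be real and continuous, with $|\varphi|\le M$. Apply Lemma 7 to $h-\varphi$ and use $(U_0-\varphi)_-\le|4\pi\rho_0+\varphi|$. This yields
$$Y(\gamma)\ge\langle\varphi,\nu\rangle-\frac{\|\varphi\|^2}{8\pi}-C_M\big(\hbar^2+\hbar^2\|\nabla\varphi\|^2\big)^{4/7}.\tag{14}$$

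By (5) we can fix $\eta>0$ such that $\hat w(k)\le2I/(1+\eta^2|k|^2)$ for all $k$. Let $K=(1-\eta^2R^2\Delta)^{-1}$, which is a contraction on $L^\infty$, and put $Z=\langle\nu,K\nu\rangle$. Then
$$-CZ\le\tfrac12\langle\nu,w_R*\nu\rangle\le IZ,\qquad\|K\nu\|^2\le Z,\qquad\hbar^2\|\nabla K\nu\|^2\le C\varepsilon^2Z.\tag{15}$$

### Lower bound

The trap $V_1$ satisfies (B) and has the same $\mu$, $\rho_0$ and $E^{\rm TF}$. In this subsection we write $V$ for $V_1$.

Let $\gamma$ minimize the left side of (13) over $\{0\le\gamma\le1,\ \operatorname{Tr}\gamma\le N\}$. A minimizer exists because $w_R$ is bounded and $-\hbar^2\Delta+V$ has compact resolvent, so that minimizing sequences are precompact in trace norm.

We first show that $\rho_\gamma$ is uniformly bounded. Put $h_\gamma=-\hbar^2\Delta+V-\mu-w_R*\rho_\gamma$ and $\Pi=\mathbf 1(h_\gamma\le0)$. Varying $\gamma$ towards $\Pi\gamma\Pi$ gives $\operatorname{Tr}(h_\gamma)_+\gamma\le0$. Hence $\gamma\le\Pi$.

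Let $M=\|w_R*\rho_\gamma\|_\infty$, which is finite. Apply Lemma 8 with $U=V+M-w_R*\rho_\gamma$ and $E=\mu+M\ge\mu>0$. Let $\iota$ be the normalized indicator of a centered square of side $C_t\hbar/\sqrt\mu$. This side is $o(R)$, so $\|w_R-w_R*\iota\|_{L^1}\to0$. Therefore
$$M\le2I\|\iota*\rho_\gamma\|_\infty+o(1)\|\rho_\gamma\|_\infty\le\Big(\frac{(1+t)I}{2\pi}+o(1)\Big)(\mu+M).$$
Since $I<2\pi$, choosing $t$ small gives $M\le C$. Lemma 8 then gives $\|\rho_\gamma\|_\infty\le C$.

We may thus take $\varphi=4\pi K\nu-\psi$ in (14). Together with (15), this gives
$$Y(\gamma)+\langle\psi,\nu\rangle-\tfrac12\langle\nu,w_R*\nu\rangle\ge(2\pi-I)Z-\|\psi\|Z^{1/2}-C\|\psi\|^2-C\hbar^{8/7}-C(\varepsilon^2Z)^{4/7}.$$
By Young's inequality the right side is at least $-C\mathcal R$. The lower bound follows from (12), (13) and Proposition 5.

### Upper bound

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $h$, with real orthonormal eigenfunctions $u_j$. Let $P$ project onto $u_1,\dots,u_N$. By Lemma 7,
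$$N^{-1}\operatorname{Tr}(h-t)_-=F(t)+O(\hbar^{8/7})\quad(|t|\le3),\qquad F(t)=\frac1{8\pi}\int(U_0-t)_-^2.\tag{16}$$
Here $F(0)=2\pi\|\rho_0\|^2$ and $F'(0)=1$. The function $F''(t)=|\{U_0<t\}|/(4\pi)$ is locally bounded and is positive near $0$.

Derivatives of convergent convex functions converge, so $N^{-1}\#\{\lambda_j\le t\}\to F'(t)$ for $|t|<3$. Thus $\lambda_N\to0$, and Lemma 8 gives $\|\rho_P\|_\infty\le C$. By (16) and the convexity of $F$,
$$Y(P)=\lambda_N-N^{-1}\operatorname{Tr}(h-\lambda_N)_-+F(0)\le C\hbar^{8/7}.$$

Now use (14) with $\gamma=P$. The choice $\varphi=\psi$ gives $\langle\psi,\nu\rangle\le C\mathcal R$. The choice $\varphi=K\nu$ gives
$$Z\le\frac Z{8\pi}+C\hbar^{8/7}+C(\varepsilon^2Z)^{4/7},$$
so $Z\le C\mathcal R$. By (13) and (15),
$$\mathcal H_V(P)\le E^{\rm TF}+G_R(\rho_0)+C\mathcal R.\tag{17}$$

It remains to compute the exchange term. Put $P_k=e^{ik\cdot x/R}Pe^{-ik\cdot x/R}$. Fourier inversion gives
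$$\mathrm{Ex}(P)=w(0)-\frac1{2N}\int\hat w(k)\,\|P_k-P\|_{\rm HS}^2\,\frac{dk}{(2\pi)^2}.$$
Let $s_j=\|(P_k-P)u_j\|^2\in[0,1]$. It equals $1-\langle u_j,P_ku_j\rangle$ for $j\le N$, and $\langle u_j,P_ku_j\rangle$ for $j>N$. Because the $u_j$ are real,
$$\sum_j|\lambda_j-\lambda_N|\,s_j=\operatorname{Tr}(h-\lambda_N)(P_k-P)=N\varepsilon^2|k|^2 .$$

For $0<\tau\le1$, the second difference of (16) at $\lambda_N$ with step $2\tau$ gives
$$\tau\,\#\{j:|\lambda_j-\lambda_N|\le\tau\}\le\sum_j\big(2\tau-|\lambda_j-\lambda_N|\big)_+\le CN(\tau^2+\hbar^{8/7}).$$
Take $\tau=\sqrt\varepsilon$ and use $\hbar\le\varepsilon$. Then
$$\frac1N\|P_k-P\|_{\rm HS}^2=\frac1N\sum_js_j\le C\Big(\tau+\frac{\hbar^{8/7}+\varepsilon^2|k|^2}\tau\Big)\le C\sqrt\varepsilon\,(1+|k|^2).$$
Hence $\mathrm{Ex}(P)=w(0)+O(\sqrt\varepsilon)$. Together with (3), (12) and (17), this proves the upper bound and completes the proof of Theorem 2. ∎

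## References

1. T. Gamet, *Semi-classical limit of an attractive Fermi gas in one or two dimensions*, arXiv:2602.21640 (2026).
2. S. Fournais, M. Lewin, J. P. Solovej, *The semi-classical limit of large fermionic systems*, Calc. Var. PDE 57 (2018).
3. M. Lewin, P. S. Madsen, A. Triay, *Semi-classical limit of large fermionic systems at positive temperature*, J. Math. Phys. 60 (2019); arXiv:1902.00310.
4. N. Benedikter, P. T. Nam, M. Porta, B. Schlein, R. Seiringer, *Correlation energy of a weakly interacting Fermi gas*, Invent. Math. 225 (2021). For $d=2$, see *The ground state energy of a mean-field Fermi gas in two dimensions*, arXiv:2601.00750.
5. J. L. Lebowitz, O. Penrose, *Rigorous treatment of the van der Waals–Maxwell theory of the liquid-vapor transition*, J. Math. Phys. 7 (1966); E. H. Lieb, *Quantum-mechanical extension of the Lebowitz–Penrose theorem on the van der Waals theory*, J. Math. Phys. 7 (1966).
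6. F. G. S. L. Brandão, A. W. Harrow, *Quantum de Finetti theorems under local measurements with applications*, Comm. Math. Phys. 353 (2017).
7. A. Laptev, T. Weidl, *Sharp Lieb–Thirring inequalities in high dimensions*, Acta Math. 184 (2000).
8. R. L. Frank, S. Larson, *Riesz means asymptotics for Dirichlet and Neumann Laplacians on Lipschitz domains*, arXiv:2407.11808.
9. G. Alberti, G. Bellettini, *A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies*, European J. Appl. Math. 9 (1998).
10. E. H. Lieb, W. Thirring, *Inequalities for the moments of the eigenvalues of the Schrödinger Hamiltonian and their relation to Sobolev inequalities*, in Studies in Mathematical Physics, Princeton (1976).
11. J. E. Harriman, *Orthonormal orbitals for the representation of an arbitrary density*, Phys. Rev. A 24 (1981); E. H. Lieb, *Density functionals for Coulomb systems*, Int. J. Quantum Chem. 24 (1983).
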